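\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{nrmk}[thm]{Remark}

\newcommand{\qed}{\hfill $\Box$ \vspace{.4cm}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}

\title{Degrees modulo two and definably compact definable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\N$ be an o-minimal expansion of a real closed field, and let $G$ be a definably compact, definably connected group of dimension $n>0$ definable in $\N$. We give a short proof of the theorem of Edmundo and Otero that $G$ has Euler characteristic zero and that, when $G$ is abelian, $\pi_1(G)\cong\ZZ^n$ and $G[k]\cong(\ZZ/k\ZZ)^n$ for all $k$. The proof uses no homology, orientations or Hopf algebras. Its main step counts the solutions of finitely many equations modulo two. We then recover the cohomology ring of $G$, with integer coefficients in the abelian case.
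\end{abstract}

\section{Introduction}

Fix an o-minimal expansion $\N=(N,0,1,<,+,\cdot,\dots)$ of a real closed field. Definability always refers to $\N$, and parameters are allowed. The purpose of this paper is to give an elementary proof of the following result (see theorems \ref{thm torsion} and \ref{thm euler}).

\begin{thm}\label{thm intro}
Suppose that $G$ is a definably compact, definably connected definable group and that $n=\dim G>0$. Then its o-minimal Euler characteristic $E(G)$ vanishes. When $G$ is abelian, $\pi_1(G)\cong\ZZ^n$, and for every $k\geq1$ the $k$-torsion subgroup $G[k]$ is isomorphic to $(\ZZ/k\ZZ)^n$.
\end{thm}

This is the main result of Edmundo's paper \cite{e}, and it answers a question of Peterzil and Steinhorn \cite{ps}. The abelian case was published by Edmundo and Otero \cite{eo}. Covering theory quickly gives $\pi_1(G)\cong\ZZ^s$ and $G[k]\cong(\ZZ/k\ZZ)^s$ for some $s$, and the difficulty is to show that $s=n$. For this \cite{eo} uses o-minimal cohomology, the K\"unneth formula, Hopf's structure theorem for Hopf algebras, the Hurewicz theorem, orientation theory and the homological degree. The extension to arbitrary o-minimal structures in \cite{emprt} follows the same strategy. Achille and Berarducci \cite[Corollary 13.6]{ab} derive the abelian case from a Vietoris--Smale mapping theorem and the theory of the Lie group $G/G^{00}$. Other proofs of the existence of torsion points are given in \cite{bo2}, by transfer to the reals, and in \cite{pst2}, by differential topology.

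\medskip
We keep the covering step and replace the rest by one count. Suppose that $G$ is abelian and that $h:G\to G$ induces the identity on $\pi_1(G)$. Then $h=\id+m\psi$, where $m$ is as large a power of two as we like. We deform the $m$ copies of $\psi$ separately, so that at each point one of them vanishes. Pairing off solutions then shows that almost every fibre of $h$ has an odd number of points (proposition \ref{prop odd}). So $h$ cannot factor through a set of smaller dimension. There are explicit maps in both directions between $G$ and the $s$-dimensional torus which are mutually inverse on $\pi_1$, and $s=n$ follows.

Several of the ingredients are borrowed. Lemma \ref{lem cover} is the covering step of \cite{e,eo}. Lemma \ref{lem parity} is the homotopy invariance of the degree modulo two \cite[\S4]{mi}; a degree for continuous definable maps is constructed in \cite{pst2}. The deformation in lemma \ref{lem cube} is the device by which G.~W.~Whitehead \cite{wh} proved the nilpotence of groups of homotopy classes. The resulting identity is analogous to the polynomial behaviour of the degree on endomorphisms of an abelian variety \cite[\S19]{mu}. The map $g$ of lemma \ref{lem torus} is taken from \cite{op}, where it is shown to be onto, and it is a homotopy equivalence by \cite{bmo}; both proofs use $s=n$. Bounding a rank by factoring a self-map of a torus is also a known device, see for instance \cite{di}. What we have not found in the literature is the proof of proposition \ref{prop odd} and its use to obtain $s=n$. We include proofs of all the lemmas just mentioned.

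\medskip
The proof of theorem \ref{thm intro} is complete at the end of section \ref{sec torsion}. In section \ref{sec cohomology} we also obtain the description of cohomology rings in \cite[Theorem 11.6]{e}, with the corrections recorded in remark \ref{rmk corrections}. Homology, and the classification of semisimple groups used in \cite{e}, appear only there. Our reference for o-minimality is \cite{vdd}.

\section{Definable groups}

From now on {\it maps}, paths and homotopies are definable and continuous. A map between groups is {\it based} if it preserves the identity element. A property holds for {\it almost all} points of a definable set $X$ if it holds outside a definable subset of dimension less than $\dim X$.

\subsection{Definable manifolds}

Besides cell decomposition, definable choice and the basic properties of $\dim$ and $E$, we use the following two facts.

\begin{fact}\label{fact tame}
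{\rm \cite[Chapters 8 and 9]{vdd}}

(1) A closed and bounded definable set is definably homeomorphic to a finite closed simplicial complex, compatibly with any finitely many given definable subsets.

(2) Given a map $H:X\to Y$, there is a finite partition of $Y$ into definable sets with the following property. If $U$ is one of them and $a\in U$, there is a definable homeomorphism $\tau:U\times H^{-1}(a)\to H^{-1}(U)$ with $H(\tau(b,z))=b$ and $\tau(a,z)=z$.
\end{fact}

\begin{fact}\label{fact groups}
{\rm \cite{p,opp,ps}} Let $G$ be a definable group.

(1) For each $r$, $G$ is a definable $C^r$ manifold with $C^r$ group operations. It embeds definably in some $N^l$, and it is definably compact if and only if its image is closed and bounded.

(2) Definable homomorphisms are $C^r$. Definable subgroups are closed and satisfy the descending chain condition. The identity component $G^0$ is definably path connected, and it is the smallest definable subgroup of finite index.

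(3) If $G$ is infinite, then it has an infinite abelian definable subgroup.
\end{fact}

\subsection{The fundamental group}

The group $\pi_1$ is formed with definable loops and homotopies. For a definable group the base point is the identity element.

\begin{fact}\label{fact pi}
(1) {\rm \cite{bo1}} The fundamental group of a finite closed simplicial complex in $N^l$ is its edge path group. In particular it is finitely generated, and every class is represented by an edge loop.

(2) {\rm \cite[\S2]{eo}, \cite[Proposition 4.10]{bao}} A surjective definable homomorphism $p:\widetilde B\to B$ of definably connected groups with finite kernel is a definable covering map. Paths and homotopies lift uniquely along $p$, and hence the sequence
\[
1\to\pi_1(\widetilde B)\xrightarrow{p_*}\pi_1(B)\xrightarrow{\partial}\ker p\to1
\]
is exact, where $\partial$ sends a loop to the end point of its lift starting at $1$.
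\end{fact}

In a definable group, the concatenation $\alpha*\beta$ of two loops is the pointwise product of $\alpha*1$ and $1*\beta$, in either order. It follows that $\pi_1$ is abelian, and that the class of a pointwise product of loops is the sum of their classes.

\begin{lem}\label{lem cover}
Let $A$ be a definably compact, definably connected abelian definable group.

(1) There is $s\geq0$ such that $\pi_1(A)\cong\ZZ^s$ and $A[k]\cong(\ZZ/k\ZZ)^s$ for all $k\geq1$.

(2) If $\phi:A\to A$ is a based map with $\phi_*=0$ on $\pi_1(A)$, then for each $m\geq1$ there is a based map $\psi:A\to A$ with $\phi=m\psi$.
\end{lem}

\pf
(1) The derivative at $0$ of $p_k:x\mapsto kx$ is multiplication by $k$, so $p_k$ is a local homeomorphism. Its kernel is discrete, hence finite. Its image is an open subgroup, hence all of $A$. On $\pi_1(A)$ it induces multiplication by $k$. By fact \ref{fact pi}(2) this is injective with cokernel $A[k]$. Thus the finitely generated abelian group $\pi_1(A)$ is torsion free, and (1) follows.

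(2) Let $P$ be the definably connected component of $(0,0)$ in the set $\{(x,y)\in A^2:\phi(x)=my\}$. By path lifting, the first projection maps $P$ onto $A$. Suppose that $(x,y)$ and $(x,y+b)$ both lie in $P$. Then $b\in A[m]$, and translation by $(0,b)$ preserves $P$. So some path in $P$ joins $(0,0)$ to $(0,b)$. Its first coordinate is a loop $\alpha$, and $b=\partial\phi_*[\alpha]=0$. Hence $P$ is the graph of a function $\psi$, which is continuous because $P$ is closed and bounded.
\qed

\section{Degrees modulo two}

In this section $A$ is a definably compact, definably connected abelian definable group of dimension $n$.

\subsection{Homotopy invariance}

\begin{lem}\label{lem parity}
Let $u,v:A\to A$ be homotopic maps. For almost all $a\in A$ the sets $u^{-1}(a)$ and $v^{-1}(a)$ are finite, and their cardinalities have the same parity.
\end{lem}

\pf
Choose a homotopy $H:A\times[0,1]\to A$ from $u$ to $v$ which is stationary on $[0,\frac13]$ and on $[\frac23,1]$. By fact \ref{fact tame}(2), almost every $a$ has an open neighbourhood $U$, which is a box in some chart, with a trivialization
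\[
\tau:U\times F\to H^{-1}(U),\qquad F=H^{-1}(a).
\]
Comparing dimensions gives $\dim F\leq1$. Since $F$ contains $u^{-1}(a)\times[0,\frac13]$ and $v^{-1}(a)\times[\frac23,1]$, both fibres are finite.

Triangulate $F$ as a finite graph, with the points of $u^{-1}(a)\times\{0\}$ and $v^{-1}(a)\times\{1\}$ among its vertices. These vertices have valence one. The sum of all valences is even, so it is enough to show that every other vertex $z$ has valence two.

Let $d$ be the valence of $z$ and put $P=\tau(U\times\{z\})$. After shrinking $U$, the set $P$ lies in a chart of $A\times(0,1)$, which we regard as an open subset of $N^{n+1}$. Say that $P$ {\it has $e$ sides} at $y\in P$ if $y$ has arbitrarily small definable open neighbourhoods $W$ such that $W\setminus P$ has exactly $e$ definably connected components, each with $y$ in its closure. At most one $e$ has this property. Indeed, if $W'\subseteq W$ are two such neighbourhoods, for $e'$ and $e$ respectively, then every component of $W\setminus P$ contains a component of $W'\setminus P$. So $e\leq e'$, and by symmetry $e=e'$.

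The images under $\tau$ of the products of small boxes with small open stars of $z$ show that $P$ has $d$ sides at each of its points. On the other hand $\dim P=n$. Take an $n$-dimensional cell in a cell decomposition of $P$, and a point $y$ of this cell outside the frontiers of the other cells. Near $y$ the set $P$ is the graph of a continuous function of $n$ of the coordinates, so it has two sides at $y$. Hence $d=2$.
\qed

\subsection{Maps inducing the identity on the fundamental group}

\begin{lem}\label{lem cube}
Let $h:A\to A$ be a based map inducing the identity on $\pi_1(A)$. For every sufficiently large $m$ there are a map $\psi:A\to A$, closed definable sets $F_1,\dots,F_m$ covering $A$, and maps $h_J:A\to A$ indexed by the subsets $J\subseteq\{1,\dots,m\}$, such that:

(a) $h=\id+m\psi$;

(b) $h_J$ is homotopic to $\id+|J|\psi$;

(c) $h_J$ and $h_{J\cup\{i\}}$ agree on $F_i$.
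\end{lem}

\pf
Identify $A$ with a simplicial complex, say with $q$ vertices, and let $m\geq q$. Since $(h-\id)_*=0$, lemma \ref{lem cover}(2) gives a based map $\psi$ satisfying (a).

List the vertices as $w_1,\dots,w_m$, with repetitions if necessary, and let $\lambda_i$ be the barycentric coordinate of $w_i$. The closed sets $F_i=\{x:\lambda_i(x)\geq1/q\}$ cover $A$. Let $c_i$ move each point $x$ along the segment from $x$ to $w_i$, through the fraction $\min(1,q\lambda_i(x))$ of its length. A point moves only if it lies in a simplex having $w_i$ as a vertex, so $c_i$ is a map $A\to A$ homotopic to the identity. It sends $F_i$ to $w_i$.

Using the group operation, put $r_i(x)=c_i(x)-w_i$. Then $r_i$ vanishes on $F_i$, and it is homotopic to the identity because $A$ is definably path connected. The maps
\[
h_J=\id+\sum_{i\in J}\psi\circ r_i
\]
satisfy (b) and (c).
\qed

\begin{prop}\label{prop odd}
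Let $h:A\to A$ be a based map inducing the identity on $\pi_1(A)$. Then for almost all $a\in A$ the fibre $h^{-1}(a)$ has an odd number of points. In particular $\dim h(A)=\dim A$.
\end{prop}

\pf
Apply lemma \ref{lem cube} with $m$ a power of two. Almost every $a$ satisfies the conclusion of lemma \ref{lem parity} for all of the finitely many homotopies in (b). Fix such an $a$, let $d_j$ be the number of solutions of $x+j\psi(x)=a$ for $0\leq j\leq m$, and consider the finite set
\[
\Omega=\{(x,J):h_J(x)=a\}.
\]
Given $(x,J)\in\Omega$, take the least $i$ with $x\in F_i$, and add $i$ to $J$ or remove it from $J$. By (c) this is an involution of $\Omega$ without fixed points, so $|\Omega|$ is even. Since $\binom mj$ is even for $0<j<m$, we get
\[
0\equiv|\Omega|=\sum_J|h_J^{-1}(a)|\equiv\sum_{j=0}^m\binom mj d_j\equiv d_0+d_m\pmod 2.
\]
Here $d_0=1$, and $d_m=|h^{-1}(a)|$ by (a).
\qed

\section{Torsion points and the Euler characteristic}\label{sec torsion}

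\subsection{The torus}

Let $\TT^s$ be $[0,1)^s\subseteq N^s$ with addition modulo $1$ and its group topology. It is a definably compact, definably connected abelian group of dimension $s$. By fact \ref{fact pi}(1) we have $\pi_1(\TT^s)=\ZZ^s$, where $c\in\ZZ^s$ is the class of the loop $t\mapsto tc \bmod\ZZ^s$. Reduction modulo $\ZZ^s$ is definable and continuous on every box $[-M,M]^s$ with $M$ an integer.

\begin{lem}\label{lem torus}
Let $G$ be a definably compact, definably connected abelian definable group, and fix an identification $\pi_1(G)=\ZZ^s$. There are based maps $f:G\to\TT^s$ and $g:\TT^s\to G$ which both induce the identity of $\ZZ^s$.
\end{lem}

\pf
Choose loops $\gamma_1,\dots,\gamma_s$ in $G$ representing the standard basis, and put $g(t_1,\dots,t_s)=\gamma_1(t_1)+\dots+\gamma_s(t_s)$. This sends the $l$-th coordinate loop to $\gamma_l$.

For $f$, identify $G$ with a simplicial complex having $0$ as a vertex. Let $w_i$ be the vertices and $\lambda_i$ the barycentric coordinates. Choose a path $\rho_i$ from $0$ to each $w_i$, taking the constant path when $w_i=0$. If $w_i$ and $w_j$ lie in a common simplex, let $c_{ij}\in\ZZ^s$ be the class of the loop $\rho_i*[w_i,w_j]*\rho_j^{-1}$. Then $c_{ii}=0$, and $c_{ij}+c_{jk}=c_{ik}$ whenever the three vertices lie in a common simplex.

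On a closed simplex $\sigma$, choose a vertex $w_i$ and put
\[
f(x)=\sum_{w_j\in\sigma}\lambda_j(x)\,c_{ij}\ \bmod\ZZ^s.
\]
Replacing $w_i$ by another vertex $w_k$ of $\sigma$ adds $c_{ki}\in\ZZ^s$ to the sum. So these formulas agree on common faces and define a map $f:G\to\TT^s$. It sends every vertex to $0$, and it sends the edge $[w_i,w_j]$ to a loop of class $c_{ij}$. The class of an edge loop in $G$ is the sum of the $c_{ij}$ along its edges, so $f_*$ is the identity.
\qed

\subsection{The main theorem}

\begin{thm}\label{thm torsion}
Let $G$ be a definably compact, definably connected abelian definable group of dimension $n$. Then $\pi_1(G)\cong\ZZ^n$ and $G[k]\cong(\ZZ/k\ZZ)^n$ for every $k\geq1$.
\end{thm}

\pf
Take $s$ from lemma \ref{lem cover} and $f,g$ from lemma \ref{lem torus}. Proposition \ref{prop odd} applies to $g\circ f$ on $G$ and to $f\circ g$ on $\TT^s$. Definable maps do not raise dimension, so
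\[
n=\dim g(f(G))\leq s\qquad\text{and}\qquad s=\dim f(g(\TT^s))\leq n.
\]
Hence $s=n$.
\qed

The passage from torsion points to the Euler characteristic is the Lagrange argument of \cite{s}.

\begin{thm}\label{thm euler}
If $G$ is an infinite definably compact definable group, then $E(G)=0$.
\end{thm}

\pf
By fact \ref{fact groups}, $G$ has a definably connected abelian definable subgroup $A$ of dimension $d>0$. It is closed, hence definably compact, so $|A[k]|=k^d$ by theorem \ref{thm torsion}. Definable choice gives a definable set $Y$ of representatives for the cosets of $A[k]$ in $G$, and then $E(G)=k^dE(Y)$. Thus every $k\geq 1$ divides $E(G)$.
\qed

\section{Cohomology rings of definable groups}\label{sec cohomology}

Homology and cohomology are now the o-minimal singular theories, for which we use the following.

\begin{fact}\label{fact homology}
{\rm \cite{wo,ew}, \cite[\S3]{eo}} These theories are homotopy invariant and satisfy the K\"unneth formula. For a finite closed simplicial complex with ordered vertices, the inclusion of the simplicial chains into the definable singular chains induces isomorphisms in homology and cohomology. Hence its cohomology ring is that of the corresponding real polyhedron.
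\end{fact}

\subsection{Abelian groups}

\begin{thm}\label{thm abelian cohomology}
Let $G$ be a definably compact, definably connected abelian definable group of dimension $n$. For every commutative ring $R$, the algebra $H^*(G;R)$ is an exterior algebra on $n$ generators of degree one.
\end{thm}

\pf
Let $A$ and $h$ be as in lemma \ref{lem cube}, and let $p$ be a prime. We claim that $h$ induces the identity on $H_*(A;\FF_p)$. Take $m$ to be a large power of $p$, and triangulate $A$ compatibly with $F_1,\dots,F_m$. Each closed simplex $\sigma$ lies in some $F_i$, so by (c) the terms of the singular chain $\sum_J(-1)^{|J|}h_J\circ\sigma$ cancel in pairs. By (a) and (b), on $H_*(A;\FF_p)$ we have
\[
0=\sum_J(-1)^{|J|}(h_J)_*=\sum_{j=0}^m(-1)^j\binom mj(\id+j\psi)_*=\id-h_*.
\]
Applying the claim to $g\circ f$ and $f\circ g$, we see that $g:\TT^n\to G$ induces isomorphisms in homology modulo every prime. The integral homology of its algebraic mapping cone is finitely generated and vanishes after tensoring with each $\FF_p$, so it is zero. By universal coefficients, $g^*:H^*(G;R)\to H^*(\TT^n;R)$ is an isomorphism.
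\qed

\subsection{The general case}

In this subsection $G$ is definably compact and definably connected of dimension $n$. We put $Z=Z(G)^0$ and $S=G/Z$, and $R$ is a field of characteristic zero.

\begin{fact}\label{fact semisimple}
(1) {\rm \cite[Corollary 5.4]{pst1}, \cite{pps1,pps2}; see \cite[\S4]{hpp}.} The group $S$ is definably isomorphic to $L(N)$, where $L$ is a semialgebraic group defined over the real algebraic numbers and $L(\RR)$ is a compact connected semisimple Lie group, possibly trivial.

(2) {\rm \cite{go,mt}} The group $\pi_1(L(\RR))$ is finite, and every element of $L(\RR)$ is a commutator. The algebra $H^*(L(\RR);R)$ is exterior on $\ell$ generators, where $\ell$ is the dimension of a maximal torus. Their degrees add up to $\dim L$, and each simple factor contributes the following degrees:
\[
\begin{array}{ll@{\qquad}ll}
A_l:&3,5,\dots,2l+1 & F_4:&3,11,15,23\\
B_l,C_l:&3,7,\dots,4l-1 & E_6:&3,9,11,15,17,23\\
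D_l:&3,7,\dots,4l-5;\ 2l-1 & E_7:&3,11,15,19,23,27,35\\
G_2:&3,11 & E_8:&3,15,23,27,35,39,47,59.
\end{array}
\]
\end{fact}

Triangulating $L$ over the real algebraic numbers shows that $S$ and $L(\RR)$ have the same fundamental group and cohomology ring. By Tarski's principle every element of $S$ is a commutator.

The next lemma is due to Hrushovski, Peterzil and Pillay \cite{hpp}. We adapt their use of commutators to give a proof that does not depend on theorem \ref{thm intro}.

\begin{lem}\label{lem derived}
The commutator subgroup $G'$ is definable and definably connected, $G=ZG'$, and $Z\cap G'$ is finite.
\end{lem}

\pf
Let $X$ be the set of commutators in $G$, and let $X_3=X\cdot X\cdot X$. Since $X$ maps onto $S$, we have $G=ZG'$, and therefore $G'$ is perfect.

We first show that $Z\cap X_3$ is finite, using Lie algebras as in \cite[\S2]{pps1}. The Lie algebra $\mathfrak z$ of $Z$ is central in that of $G$, with semisimple quotient, so $\mathfrak g=\mathfrak z\oplus[\mathfrak g,\mathfrak g]$. The projection $\theta:\mathfrak g\to\mathfrak z$ is invariant under the adjoint action. Hence, for $C^1$ curves $u$ in $G$, the assignment $u\mapsto\theta(u^{-1}u')$ takes pointwise products to sums, and it vanishes on commutators of curves. If $Z\cap X_3$ were infinite, definable choice would give an injective curve $u$ in $Z$ which, on some interval, is a product of three commutators of $C^1$ curves. There $u^{-1}u'=\theta(u^{-1}u')=0$, a contradiction.

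Let $D$ be the subgroup generated by $Z\cap X_3$, and choose a definable section $\sigma:S\to X$. For $x,y\in X$ there is $w\in X$ with the same image in $S$ as $xy$, and then $xyw^{-1}\in Z\cap X_3$. It follows that $G'=XD$ and $Z\cap G'=D$. The cocycle $\sigma(s)\sigma(t)\sigma(st)^{-1}$ is definable and takes finitely many values, all in $D$.

So, writing $D^k$ for the subgroup of $k$-th powers, $G_k=G'/D^k$ is a definable group with underlying set $S\times D/D^k$. Its identity component maps onto $S$, so $G_k/G_k^0$ is abelian. As $G_k$ is perfect, it is definably connected. Fact \ref{fact pi}(2) gives $|D/D^k|\leq|\pi_1(S)|$ for all $k$, and thus the finitely generated abelian group $D$ is finite. Now $G'=XD$ is definable, and it is definably isomorphic to $G_{|D|}$.
\qed

\begin{thm}\label{thm general cohomology}
Let $d=\dim Z$ and $r=d+\ell$.

(1) $H^*(G;R)\cong H^*(Z;R)\otimes_R H^*(S;R)$. This is an exterior algebra on $d$ generators of degree one and the $\ell$ generators listed in fact \ref{fact semisimple}. The degrees of these $r$ generators add up to $n$, and $r\equiv n\pmod 2$.

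(2) $\pi_1(Z)\cong\ZZ^d$, the group $\pi_1(S)$ is finite, and the sequence
\[
0\to\pi_1(Z)\to\pi_1(G)\to\pi_1(S)\to0
\]
is exact.

(3) Every maximal definably connected abelian definable subgroup of $G$ has dimension $r$.
\end{thm}

\pf
By lemma \ref{lem derived}, multiplication $Z\times G'\to G$ and the projection $G'\to S$ are covering homomorphisms of definably connected groups. Both kernels are copies of $D=Z\cap G'$.

(1) Let $p$ be either covering. Sending a singular simplex to the sum of its lifts defines a chain map $t$ with $p_*t_*=|D|$. Also $t_*p_*=|D|$, because translations are homotopic to the identity. So $p$ induces isomorphisms in homology and cohomology over $R$. Now apply the K\"unneth formula, theorem \ref{thm abelian cohomology} and fact \ref{fact semisimple}. The congruence holds because all the degrees are odd.

(2) The first two assertions are theorem \ref{thm torsion} and fact \ref{fact semisimple}. The projections $Z\times G'\to G'$ and $G\to S$ give a morphism between the exact sequences of fact \ref{fact pi}(2) for the two coverings. It is bijective on the copies of $D$, and $\pi_1(Z\times G')\to\pi_1(G')$ is onto with kernel $\pi_1(Z)$. The snake lemma gives the stated sequence.

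(3) The preimage in $G$ of a definably connected abelian definable subgroup of $S$ is definably connected. It is abelian, since its commutator map takes values in the finite group $D$. So the subgroups in (3) are the preimages of the maximal such subgroups $B$ of $S$, and we must show that $\dim B=\ell$.

By maximality, $B$ is the identity component of the centre of its centralizer. By the descending chain condition, this centralizer is that of a finite set, so $B$ is semialgebraic. In $L(\RR)$, each connected abelian subgroup lies in a maximal torus, which has dimension $\ell$ and is the identity component of the centralizer of one element. For each semialgebraic family of subgroups this is a first order statement, so it also holds in $L(N)$. Hence $\dim B=\ell$.
\qed

\begin{nrmk}\label{rmk corrections}
{\em
In \cite[Theorem 11.6]{e} the exact sequence in (2) is stated as a direct sum. It need not split: for $G=U(2)$ we have $\pi_1(G)=\ZZ$ and $\pi_1(S)=\ZZ/2\ZZ$. The table there also omits the generator of degree $2l-1$ for $D_l$ and the generator of degree $27$ for $E_8$.
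}
\end{nrmk}

\end{document}
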